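\documentclass[11pt, letterpaper, leqno]{article}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rt}{\R^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ct}{C^2}
\newcommand{\ctp}{C^2_+}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\da}{\partial^\alpha}
\newcommand{\for}{\quad\text{for }}

\begin{document}

\title{$C^2(\mathbb{R}^2)$ Nonnegative Extension by Squares of Affine Functions}
\author{Claude}
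\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jiang and Luli on nonnegative $C^2(\mathbb{R}^2)$ extension operators of bounded depth. Our operator is explicit and needs no parameter.
\end{abstract}

\section{Introduction}

Let $\ct(\rt)$ be the space of twice continuously differentiable functions $F:\rt\to\R$ for which
\begin{equation*}
\norm{F}_{\ct(\rt)} := \sup_{x\in\rt}\Big(\sum_{\abs{\alpha}\leq 2}\abs{\da F(x)}^2\Big)^{1/2}<\infty,
\end{equation*}
and let $\ctp(\rt)$ consist of its nonnegative members. For a finite set $E\subset\rt$, let $\#(E)$ be its cardinality, let $\ctp(E)$ be the set of all $f:E\to[0,\infty)$, and put
\begin{equation*}
\norm{f}_{\ctp(E)} := \inf\set{\norm{F}_{\ct(\rt)} : F\in\ctp(\rt),\ F|_E=f}.
\end{equation*}
Our result is the following.

\begin{theorem}\label{thm.main}
There are universal constants $C$ and $D$ such that every finite set $E\subset\rt$ admits a map $\E:\ctp(E)\to\ctp(\rt)$ with these properties.
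\begin{enumerate}[(A)]
\item Every $f\in\ctp(E)$ satisfies $\E f|_E=f$ and $\norm{\E f}_{\ct(\rt)}\leq C\norm{f}_{\ctp(E)}$.
\item To each $x\in\rt$ one can assign a set $S(x)\subset E$ of at most $D$ points so that, whenever $f,g\in\ctp(E)$ agree on $S(x)$,
\begin{equation*}
\da\E f(x)=\da\E g(x)\for\abs{\alpha}\leq 2.
\end{equation*}
\end{enumerate}
\end{theorem}

Property (B) says that $\E$ has \underline{bounded depth}, a notion that Fefferman \cite{F05} introduced for linear operators. The main theorem of Jiang and Luli \cite[Theorem 1]{JL-Ext} provides an operator $\E(f,M)$ with an additional parameter $M\geq0$. For data of norm at most $M$, it yields a nonnegative extension of norm at most $CM$ and satisfies (B), with $S(x)$ independent of $M$. Their theorem follows from Theorem \ref{thm.main} on setting $\E(f,M):=\E f$. They also ask whether the parameter can be dropped \cite[Problem 3]{JL-Ext}. Theorem \ref{thm.main} shows that it can for $\ct(\rt)$; we know of no earlier answer.

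We are aware of three earlier treatments. The proof in \cite{JL-Ext} builds on \cite{JL20}. It uses convex sets of jets to define a Calder\'on-Zygmund decomposition, flattens $E$ in each square by a diffeomorphism, and applies one-dimensional extension operators. The pieces are matched with the help of Helly-type theorems and a finiteness principle, and large and small data are handled separately. A second proof \cite{JL-Alg} is designed to yield efficient algorithms. Fefferman, Jiang, and Luli \cite{FJL23} treat two-sided constraints in $\ct(\R^n)$ by induction on $n$, and note that their method adapts to nonnegative data. All three operators depend on $M$. Our argument is confined to the plane and does not address running time, but it needs only Taylor's theorem and partitions of unity.

Here is the idea. To each $a\in E$ we attach an affine function $L_a$, and we patch the \emph{squares} $L_a^2$ together. The result is automatically nonnegative. We require $L_a$ to agree with $\sqrt f$ at $a$ and at a nearest neighbor of $a$, which leaves only the transversal slope to be chosen. This slope is read from a vector field $w$, computed from nearby triangles with vertices in $E$. If all those triangles are thin, then $w$ is inaccurate. But in that case the chords of $E$ issuing from $a$ are almost parallel, so a transversal error is hardly visible on $E$. One function, the scale $\delta$ in \eqref{eq.delta}, measures both effects, and they cancel.

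Several ingredients come from earlier work. The patching is Whitney's \cite{W34}, and the gradient bound for nonnegative functions is Glaeser's inequality \cite{G63}. Viewing second-order interpolation as the choice of a Lipschitz field of gradients is the approach of Brudnyi and Shvartsman \cite{BS97,Shv02}. Gradients of affine interpolants on triangles, with errors measured by the circumradius, appear in Shvartsman's trace criterion for $C^{1,1}(\rt)$; see \cite{Shv02} and \cite[Remark 1.7]{Shv14}. Our $\delta$ is built from a variant of the circumradius, and it takes the place of the sidelength of the squares in \cite{JL20,JL-Ext}. Fitting two points and choosing the transversal slope separately also occurs in recent work on Sobolev extension \cite{YYZ26}. What we believe to be new is the use of the squares $L_a^2$, with slopes supplied by formula \eqref{eq.wz}.

\section{Preliminaries}

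The letter $C$ stands for a universal constant whose value may change from line to line. The open disk with center $x$ and radius $r$ is $B(x,r)$. We write $\abs{\,\cdot\,}$ for the Euclidean norm of a vector and for the operator norm of a matrix, such as the Hessian $\nabla^2F$.

\subsection{Chords and gradients}

For distinct $a,b\in\rt$, let $u_{ab}:=(b-a)/\abs{b-a}$, and let $\Pi_{ab}=\Pi_{ba}$ be the orthogonal projection onto $u_{ab}^\perp$. If $b,c\neq a$ and $\gamma=\angle bac\in[0,\pi]$, then
\begin{align}
\abs{v}\sin\gamma&\leq\abs{v\cdot u_{ab}}+\abs{v\cdot u_{ac}}\for v\in\rt,\label{eq.cramer}\\
\abs{\Pi_{ab}-\Pi_{ac}}&=\sin\gamma.\label{eq.proj}
\end{align}
To check these, take coordinates in which $u_{ab}=(1,0)$ and $u_{ac}=(\cos\gamma,\sin\gamma)$. Then
\begin{gather*}
v\sin\gamma=(v\cdot u_{ab})(\sin\gamma,-\cos\gamma)+(v\cdot u_{ac})(0,1),\\
\Pi_{ab}-\Pi_{ac}=\sin\gamma\begin{pmatrix}-\sin\gamma&\cos\gamma\\ \cos\gamma&\sin\gamma\end{pmatrix}.
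\end{gather*}

\begin{lemma}\label{lem.taylor}
Let $F,H:\rt\to\R$ be twice continuously differentiable.
\begin{enumerate}[(A)]
\item If $\abs{\nabla^2H}\leq K$ and $H$ vanishes at two distinct points $a,b$, then $\abs{\nabla H(a)\cdot u_{ab}}\leq K\abs{a-b}$.
\item If $F\geq0$ and $\abs{\nabla^2F}\leq1$, then $\abs{\nabla F}\leq2\sqrt F$, and $\sqrt F$ is $1$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
For (A), expand $H(b)$ about $a$ by Taylor's theorem. For (B), the same theorem gives
\begin{equation*}
0\leq F(x-\nabla F(x))\leq F(x)-\tfrac12\abs{\nabla F(x)}^2,
\end{equation*}
which implies the first assertion. Hence $|\nabla\sqrt{F+\epsilon}\,|\leq1$ for all $\epsilon>0$, and we let $\epsilon\to0$.
\end{proof}

\subsection{Partitions of unity}

A \underline{scale} is a $1$-Lipschitz function $\ell:\rt\to(0,1]$ with $\inf\ell>0$. The next lemma is standard (compare \cite[Section 1.4]{H83}). We prove it for completeness.

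\begin{lemma}\label{lem.pou}
For each scale $\ell$, there are a locally finite set $Z\subset\rt$ and nonnegative $C^\infty$ functions $(\theta_z)_{z\in Z}$ with the following properties.
\begin{enumerate}[(A)]
\item $\sum_z\theta_z\equiv1$, each $\theta_z$ is supported in $B(z,\ell(z)/2)$, and $\abs{\da\theta_z}\leq C\ell(z)^{-\abs{\alpha}}$ for $\abs{\alpha}\leq2$.
\item For each $x\in\rt$, the set $Z(x):=\set{z\in Z:\abs{x-z}<\ell(z)/2}$ has at most $N:=324$ elements, and $\frac23\ell(x)\leq\ell(z)\leq2\ell(x)$ for $z\in Z(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal set $Z$ for which the disks $B(z,\ell(z)/10)$, $z\in Z$, are disjoint. It is locally finite because $\inf\ell>0$. If $z\in Z(x)$, then $\abs{\ell(x)-\ell(z)}\leq\ell(z)/2$, which gives the inequalities in (B). The disk $B(z,\ell(z)/10)$ therefore has radius at least $\ell(x)/15$ and lies in $B(x,6\ell(x)/5)$. Comparing areas, we get $\#(Z(x))\leq18^2$.

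By maximality, for every $x$ there is $z\in Z$ with $10\abs{x-z}<\ell(x)+\ell(z)\leq2\ell(z)+\abs{x-z}$, so that $\abs{x-z}<\ell(z)/4$. Fix a smooth $\chi\geq0$ that is supported in $B(0,1/2)$ and equals $1$ on $B(0,1/4)$. Put $\chi_z(x):=\chi((x-z)/\ell(z))$ and $\Sigma:=\sum_z\chi_z$. Then $\Sigma\geq1$, and (B) gives $\abs{\da\Sigma(x)}\leq C\ell(x)^{-\abs{\alpha}}$ for $\abs{\alpha}\leq2$. Thus $\theta_z:=\chi_z/\Sigma$ satisfies (A).
\end{proof}

\section{An explicit operator of bounded depth}

If $\#(E)\leq1$, Theorem \ref{thm.main} holds with $\E f$ constant. From now on, $\#(E)\geq2$.

A \underline{triangle} is an ordered triple $(a,b,c)$ of non-collinear points of $E$. We set
\begin{align}
\delta(x)&:=\min\set{1,\ \min_{\text{triangles }(a,b,c)}\left(\abs{x-a}+\frac{\abs{a-b}+\abs{a-c}}{\sin\angle bac}\right)},\label{eq.delta}\\
\rho(x)&:=\min\set{1,\ \min_{a,b\in E,\ a\neq b}\max\set{\abs{x-a},\abs{x-b}}},\label{eq.rho}
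\end{align}
with $\delta\equiv1$ if there are no triangles. Both functions are scales, since each is the minimum of finitely many $1$-Lipschitz functions with positive lower bounds. Lemma \ref{lem.pou} gives a partition of unity $(\theta_z)_{z\in Z}$ for $\delta$ and another, $(\psi_y)_{y\in Y}$, for $\rho$. We denote the corresponding sets in Lemma \ref{lem.pou}(B) by $Z(x)$ and $Y(x)$.

We make the following choices once and for all, independently of the data.
\begin{itemize}
\item For $z\in Z$ with $\delta(z)<1$, let $T_z$ be a triangle attaining the minimum in \eqref{eq.delta} at $x=z$.
\item For $a\in E$, let $a^*$ be a point of $E\setminus\set{a}$ nearest to $a$.
\item For $y\in Y$, let $a_y$ be a point of $E$ nearest to $y$.
\end{itemize}

\begin{definition}\label{def.E}
Given $f\in\ctp(E)$, we construct $\E f$ in three steps.
\begin{enumerate}[(i)]
\item Let $z\in Z$. If $\delta(z)=1$, put $w_z:=0$. Otherwise, write $T_z=(a,b,c)$, let $v_z$ be the gradient of the affine function that agrees with $f$ at $a,b,c$, and put
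\begin{equation}\label{eq.wz}
w_z:=\frac{v_z}{\sqrt{f(a)}+\sqrt{f(a)+\delta(z)\abs{v_z}}},
\end{equation}
with $w_z:=0$ if $v_z=0$. Define $w:=\sum_{z\in Z}\theta_zw_z$.

\item For $a\in E$, let $L_a$ be the unique affine function with
\begin{equation}\label{eq.La}
L_a(a)=\sqrt{f(a)},\quad L_a(a^*)=\sqrt{f(a^*)},\quad\Pi_{aa^*}\nabla L_a=\Pi_{aa^*}w(a).
\end{equation}

\item For $y\in Y$, put $P_y:=L_{a_y}^2$ if $\abs{y-a_y}\leq1$, and $P_y:=0$ otherwise. Define
\begin{equation}\label{eq.E}
\E f:=\sum_{y\in Y}\psi_yP_y.
\end{equation}
\end{enumerate}
\end{definition}

Formula \eqref{eq.wz} is a damped version of the chain rule $\nabla\sqrt F=\nabla F/(2\sqrt F)$. It gives $\delta(z)\abs{w_z}=\sqrt{f(a)+\delta(z)\abs{v_z}}-\sqrt{f(a)}$, and therefore
\begin{equation}\label{eq.wz2}
v_z=\big(2\sqrt{f(a)}+\delta(z)\abs{w_z}\big)\,w_z.
\end{equation}

In the next two lemmas, we assume that $f=F|_E$ for some $F\in\ctp(\rt)$ with
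\begin{equation}\label{eq.F}
F\leq1,\quad\abs{\nabla F}\leq1,\quad\abs{\nabla^2F}\leq1\quad\text{on }\rt.
\end{equation}
The function $F$ is used only in the estimates; the construction does not depend on it. The first lemma measures the error made in using $w$ as a gradient of $\sqrt F$.

\begin{lemma}\label{lem.w}
Assume \eqref{eq.F}, and let $e:=2\sqrt F\,w-\nabla F$. Then, for all $x,x'\in\rt$,
\begin{equation*}
\abs{w(x)}\leq1,\qquad\abs{e(x)}\leq C\delta(x),\qquad\abs{e(x)-e(x')}\leq C\abs{x-x'}.
\end{equation*}
\end{lemma}

\begin{proof}
We have $e=\sum_z\theta_ze_z$, where $e_z:=2\sqrt F\,w_z-\nabla F$. We first show that, for each $z\in Z$,
\begin{equation}\label{eq.ez}
\abs{w_z}\leq1,\quad e_z\text{ is $3$-Lipschitz},\quad\abs{e_z}\leq7\delta(z)\text{ on }B(z,\delta(z)/2).
\end{equation}
If $\delta(z)=1$, then $w_z=0$, and \eqref{eq.ez} follows from \eqref{eq.F}.

Suppose $\delta(z)<1$, and write $T_z=(a,b,c)$. Apply Lemma \ref{lem.taylor}(A), along the chords $ab$ and $ac$, to $F$ minus its affine interpolant on $T_z$. By \eqref{eq.cramer} and the choice of $T_z$,
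\begin{equation}\label{eq.vz}
\abs{v_z-\nabla F(a)}\leq\frac{\abs{a-b}+\abs{a-c}}{\sin\angle bac}\leq\delta(z).
\end{equation}
Now \eqref{eq.wz2}, \eqref{eq.vz}, and Lemma \ref{lem.taylor}(B) give
\begin{equation*}
2\sqrt{f(a)}\abs{w_z}+\delta(z)\abs{w_z}^2=\abs{v_z}\leq2\sqrt{f(a)}+\delta(z),
\end{equation*}
which forces $\abs{w_z}\leq1$. Since $\sqrt F$ and $\nabla F$ are $1$-Lipschitz, $e_z$ is $3$-Lipschitz. By \eqref{eq.wz2} again,
\begin{equation*}
e_z(a)=v_z-\nabla F(a)-\delta(z)\abs{w_z}w_z,
\end{equation*}
so $\abs{e_z(a)}\leq2\delta(z)$. As $\abs{z-a}\leq\delta(z)$, every point of $B(z,\delta(z)/2)$ lies within $\frac32\delta(z)$ of $a$. This yields \eqref{eq.ez}.

The bounds on $\abs{w(x)}$ and $\abs{e(x)}$ follow by averaging \eqref{eq.ez}, because $\delta(z)\leq2\delta(x)$ for $z\in Z(x)$. For the last bound, let $z\in Z(x)$. By \eqref{eq.ez} and Lemma \ref{lem.pou}(A),
\begin{align*}
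\abs{(\theta_ze_z)(x)-(\theta_ze_z)(x')}
&\leq\abs{\theta_z(x)-\theta_z(x')}\abs{e_z(x)}+\theta_z(x')\abs{e_z(x)-e_z(x')}\\
&\leq C\abs{x-x'}.
\end{align*}
By symmetry, the same bound holds for $z\in Z(x')$. Only these indices contribute to $e(x)-e(x')$, and there are at most $2N$ of them.
\end{proof}

The second lemma says that the squares $L_a^2$ are compatible in the sense of Whitney.

\begin{lemma}\label{lem.L}
Assume \eqref{eq.F}. Let $a,b\in E$, $x\in\rt$, and $\abs{\alpha}\leq2$. Then
\begin{enumerate}[(A)]
\item $0\leq L_a(a)\leq1$ and $\abs{\nabla L_a}\leq\sqrt2$;
\item $\abs{\da(L_a^2-L_b^2)(x)}\leq C\left(\abs{x-a}+\abs{x-b}\right)^{2-\abs{\alpha}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq.La}, $L_a(a)=\sqrt{F(a)}\in[0,1]$, and $\nabla L_a\cdot u_{aa^*}$ is a difference quotient of the $1$-Lipschitz function $\sqrt F$. Also $\abs{\Pi_{aa^*}\nabla L_a}\leq\abs{w(a)}\leq1$. This gives (A).

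For (B), we may assume $a\neq b$, so that $\abs{a-a^*}\leq\abs{a-b}$. The function $H_a:=L_a^2-F$ vanishes at $a$ and $a^*$, and $\abs{\nabla^2H_a}\leq5$ by (A). Since $\nabla H_a(a)=2\sqrt{F(a)}\,\nabla L_a-\nabla F(a)$, the last condition in \eqref{eq.La} gives $\Pi_{aa^*}\nabla H_a(a)=\Pi_{aa^*}e(a)$. Hence, by Lemma \ref{lem.taylor}(A),
\begin{equation}\label{eq.tangent}
\abs{\nabla H_a(a)-\Pi_{aa^*}e(a)}=\abs{\nabla H_a(a)\cdot u_{aa^*}}\leq5\abs{a-b}.
\end{equation}

Next we replace the chord $aa^*$ by the chord $ab$. We have
\begin{equation*}
\delta(a)\sin\angle baa^*\leq\abs{a-b}+\abs{a-a^*}\leq2\abs{a-b}.
\end{equation*}
Indeed, either the sine is zero, or $(a,b,a^*)$ is one of the triangles in \eqref{eq.delta}. Together with \eqref{eq.proj} and the bound $\abs{e(a)}\leq C\delta(a)$ of Lemma \ref{lem.w}, this gives $\abs{(\Pi_{aa^*}-\Pi_{ab})e(a)}\leq C\abs{a-b}$. So \eqref{eq.tangent} implies
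\begin{equation}\label{eq.chord}
\abs{\nabla H_a(a)-\Pi_{ab}e(a)}\leq C\abs{a-b}.
\end{equation}

Put $p:=\Pi_{ab}e(a)$. Estimate \eqref{eq.chord} also holds with $a$ and $b$ exchanged. Since $\Pi_{ba}=\Pi_{ab}$, and $\abs{e(a)-e(b)}\leq C\abs{a-b}$ by Lemma \ref{lem.w}, we obtain
\begin{equation*}
\abs{\nabla H_a(a)-p}+\abs{\nabla H_b(b)-p}\leq C\abs{a-b}.
\end{equation*}
As $p$ is perpendicular to $b-a$, there is an affine function $A$ with gradient $p$ that vanishes at both $a$ and $b$. Let $r:=\abs{x-a}+\abs{x-b}\geq\abs{a-b}$. For $q\in\set{a,b}$, the function $H_q-A$ vanishes at $q$, its gradient at $q$ has norm at most $Cr$, and its Hessian has norm at most $5$ everywhere. Taylor's theorem gives $\abs{\da(H_q-A)(x)}\leq Cr^{2-\abs{\alpha}}$. Part (B) follows, because $L_a^2-L_b^2=(H_a-A)-(H_b-A)$.
\end{proof}

It remains to patch the squares together.

\begin{proof}[Proof of Theorem \ref{thm.main}]
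The sum \eqref{eq.E} is locally finite, and its terms are smooth and nonnegative. Hence $\E f$ is smooth and nonnegative.

Let $a\in E$ and $y\in Y(a)$. By \eqref{eq.rho}, the disk $B(y,\rho(y))$ contains at most one point of $E$, and it contains $a$. Thus $a_y=a$ and $\abs{y-a_y}\leq1$, so $P_y(a)=L_a(a)^2=f(a)$. It follows that $\E f|_E=f$.

We now bound the norm, first under assumption \eqref{eq.F}. Fix $x\in\rt$ and $y_0\in Y(x)$. We claim that, for all $y\in Y(x)$ and $\abs{\alpha}\leq2$,
\begin{equation}\label{eq.P}
\abs{\da P_y(x)}\leq C\quad\text{and}\quad\abs{\da(P_y-P_{y_0})(x)}\leq C\rho(x)^{2-\abs{\alpha}}.
\end{equation}
Each $y\in Y(x)$ is of one of two kinds.
\begin{itemize}
\item If $\abs{y-a_y}\leq1$, then $\abs{y-a_y}\leq\rho(y)$, so $\abs{x-a_y}\leq\frac32\rho(y)\leq3\rho(x)\leq3$.
\item If $\abs{y-a_y}>1$, then $P_y=0$ and $\rho(y)=1$, so $\rho(x)\geq\frac12$.
\end{itemize}
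The first bound in \eqref{eq.P} thus follows from Lemma \ref{lem.L}(A). The second follows from Lemma \ref{lem.L}(B) if $y$ and $y_0$ are both of the first kind. Otherwise $\rho(x)\geq\frac12$, and it follows from the first bound.

Write
\begin{equation*}
\E f=P_{y_0}+\sum_{y\in Y}\psi_y\,(P_y-P_{y_0}),
\end{equation*}
and differentiate at $x$. Only the terms with $y\in Y(x)$ contribute. There are at most $N$ of these, and each has $|\partial^\beta\psi_y(x)|\leq C\rho(x)^{-\abs{\beta}}$ for $\abs{\beta}\leq2$. Since $\rho\leq1$, the Leibniz rule and \eqref{eq.P} give $\abs{\da\E f(x)}\leq C$ for $\abs{\alpha}\leq2$. Thus \eqref{eq.F} implies $\norm{\E f}_{\ct(\rt)}\leq C$.

Now let $f\in\ctp(E)$ be arbitrary, and let $\lambda>2\norm{f}_{\ctp(E)}$. Then $f/\lambda$ has a nonnegative extension of norm at most $\frac12$, and this extension satisfies \eqref{eq.F}. Dividing $f$ by $\lambda$ divides each $v_z$ by $\lambda$, and each $w_z$ and $L_a$ by $\sqrt\lambda$. Hence $\E f=\lambda\,\E(f/\lambda)$ has norm at most $C\lambda$. Letting $\lambda$ decrease to $2\norm{f}_{\ctp(E)}$, we obtain (A).

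Finally, we count the values of $f$ that are used. For $a\in E$, let $S_a$ consist of $a$, $a^*$, and the vertices of the triangles $T_z$ with $z\in Z(a)$ and $\delta(z)<1$. This set does not depend on $f$, and it has at most $3N+2$ points. By Definition \ref{def.E}, $f|_{S_a}$ determines $w(a)$ and $L_a$. By \eqref{eq.E}, the value and all derivatives of $\E f$ at $x$ are therefore determined by the restriction of $f$ to
\begin{equation*}
S(x):=\bigcup_{y\in Y(x)}S_{a_y}.
\end{equation*}
This gives (B) with $D=N(3N+2)$.
\end{proof}

\begin{remark}
The finiteness principle for nonnegative $\ct(\rt)$ interpolation \cite{FIL17,JL20} is an input in \cite{JL-Ext}. Here it is a consequence, though with a large finiteness constant. Suppose that for each $S\subset E$ with $\#(S)\leq D$, the restriction $f|_S$ has an extension $F_S\in\ctp(\rt)$ of norm at most $M$. Applying Theorem \ref{thm.main} with $g=F_{S(x)}|_E$, we get $\abs{\da\E f(x)}=\abs{\da\E g(x)}\leq CM$ for all $x\in\rt$ and $\abs{\alpha}\leq2$. Hence $\norm{f}_{\ctp(E)}\leq CM$.
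\end{remark}

\end{document}
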